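\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Sharp memory conditions for particle approximations of
Feynman-Kac formulae with path-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time error of a particle filter whose potential
functions depend on the whole trajectory of a mixing Markov chain. Let
$v_k$ bound the dependence of the log-potentials on the states that are
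at least $k$ steps old, and let $V_k=v_1+\dots+v_k$. We prove that the
error made with $N$ particles on the last $p$ states is
$O(\sqrt{p/N})$, uniformly in time, for all such models if and only if
$\sum kv_k^2<\infty$. It tends to zero uniformly in time, for all such
models and all fixed $p$, if and only if $\sum e^{-V_k}=\infty$. For
fixed $p$, the rate $N^{-1/2}$ holds when $\limsup V_k/\log k<1/3$, and
the constant $1/3$ is optimal. The earlier bound of Chopin, Del Moral
and Rubenthaler required $v_k$ to decay at a sufficiently fast
exponential rate, and gave a smaller power of $N$.
\end{abstract}

\section{Introduction}

The long-time behaviour of particle filters is well understood when the
hidden chain is mixing and the potential at time $n$ is a function of
the current state. The error is then of order $N^{-1/2}$, uniformly in
time; see \citet{DMG01}, \citet{LGO04} and \citet{DM04}. In many
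algorithms, of which the mixture Kalman filter of \citet{CL00} is the
best known, the potential depends instead on all the past states. The
path of the chain is again a Markov process, but it never forgets its
initial segment, and the classical results do not apply to it.

\citet{CDR11} obtained time-uniform estimates in this situation. They
assume that the influence of a state on the potential $k$ steps later
is $O(\tau^k)$, and that the ratio of any two values of a potential is
at most $c$. Provided $\tau c^3<1$, their Theorem 7 and Corollary 8
bound the error by a multiple of
\begin{equation}\label{eq:old}
(\log N)\,N^{-\frac12(1+3\log c/\log\tau)} .
\end{equation}
Their proof truncates the potentials to a finite memory, and loses a
factor that is exponential in the length of that memory. They ask in
their conclusion whether the comparison with a truncated filter can be
avoided.

Later work has mostly weakened the mixing assumption for potentials of
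the current state. \citet{vH09} proves consistency of time averages,
and \citet{Wh13} and \citet{DMO14} bound asymptotic variances.
\citet{DMG26} develop a perturbation theory under a local minorisation
condition. \citet{DGJ26} prove the time-uniform rate $N^{-1/2}$ under
Lyapunov conditions, and the rate $\sqrt{p/N}$ for the last $p$ states
of the genealogical tree; see \citet{DM13} for the latter rate under
strong mixing. These papers do not treat potentials with unbounded
memory, and we know of no published improvement of \eqref{eq:old} under
its original hypotheses.

In this paper we determine how much memory the algorithm tolerates. Let
$v_k$ bound the change in a log-potential when all but the last $k$
states are modified, and let $V_k=v_1+\dots+v_k$. We obtain three
time-uniform results for the error on the last $p$ states.
\begin{itemize}
\item The error tends to zero if $\sum_k e^{-V_k}=\infty$. For every
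sequence $(v_k)$ that violates this condition, there is a two-state
model in which no number of particles is sufficient.
\item The error is $O(N^{-1/2})$ for fixed $p$ if
$\limsup V_k/\log k<1/3$. The constant $1/3$ cannot be increased.
\item The error is $O(\sqrt{p/N})$, with a constant that does not
depend on $p$, if $\sum_k kv_k^2<\infty$. This order is optimal, and
for every sequence that violates the condition there is a two-state
model in which the bound fails.
\end{itemize}
In particular, the restriction $\tau c^3<1$, the logarithm and the loss
in the exponent of \eqref{eq:old} all disappear. The three conditions
hold as soon as $(v_k)$ is summable, and also for some sequences that
are not.

The condition $\sum e^{-V_k}=\infty$ is due to \citet{Be87,Be89}, who
showed that it implies uniqueness for chains of infinite order and for
one-dimensional Gibbs measures; see also \citet{BFG99} and
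\citet{JOP19}. Our forgetting estimate is a quantitative form of
Berbee's theorem, proved in the manner of disagreement percolation
\citep{BM94}. Our first counterexample adapts the potential of
\citet{Ho77}. To bound the particle error we combine the usual
telescopic decomposition \citep[Chapter 7]{DM04}, taken along blocks of
doubling length, with a second moment calculation related to that of
\citet{CDG11}. The main new estimate concerns the weights that future
potentials give to the current particles. When $\sum v_k=\infty$ their
second moments may be unbounded. We show that these moments are bounded
on average over time when $\sum kv_k^2<\infty$.

Section \ref{sec:model} sets out the model and the hypotheses. Section
\ref{sec:forget} treats the exact filter, Section \ref{sec:prop} the
propagation of the sampling error, and Section \ref{sec:weights} the
weights. The main theorem is in Section \ref{sec:main}, and its
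optimality is proved in Section \ref{sec:opt}. Section \ref{sec:appl}
gives applications.

\section{Model and notations\label{sec:model}}

Let $(\Lambda_n)_{n\ge0}$ be a Markov chain on a Polish space $E$, with
initial law $\zeta$ and kernels $Q_n$. Let
$\Psi_n:E^{n+1}\to(0,\infty)$, $n\ge1$, be Borel functions. In
filtering, $\Psi_n(\lambda_{0:n})$ is the conditional likelihood of the
$n$-th observation. The observations are fixed throughout.

For a function $\varphi$ on $E^{n+1}$, let $\var_k\varphi$ be the
supremum of $|\varphi(\lambda_{0:n})-\varphi(\lambda'_{0:n})|$ over the
pairs of paths whose last $k$ coordinates agree. Thus $\var_0\varphi$
is the oscillation $\osc\varphi$, and $\var_k\varphi=0$ for $k>n$.

\begin{hypothesis}
There are a finite measure $\xi$ and constants $\varepsilon_n\in(0,1)$
such that $\varepsilon_n\xi\le Q_n(x,\cdot)\le\varepsilon_n^{-1}\xi$
for all $x\in E$ and $n\ge1$.
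\end{hypothesis}

\begin{hypothesis}
There are finite constants $v_{n,0}\ge v_{n,1}\ge\dots\ge0$ such that
$\var_k\log\Psi_n\le v_{n,k}$ for all $k\ge0$ and $n\ge1$.
\end{hypothesis}

We say that the model has \emph{memory} $v=(v_k)_{k\ge0}$ if these
hypotheses hold with $\varepsilon_n=\varepsilon$ and $v_{n,k}=v_k$ for
all $n$. The letter $v$ always denotes a nonincreasing sequence of
nonnegative numbers, and $V_k=v_1+\dots+v_k$.

The hypotheses of \citet{CDR11} imply ours. In their notation, one may
take $v_{n,k}=\log(a_nb_n)$ for small $k$, and the minimum of this
number and $2\phi_n\tau^k$ for large $k$. The models of their Corollary
8 therefore have a memory $v_k=O(\tau^k)$.

Let $\bar Q_n$ be the kernel from $E^n$ to $E^{n+1}$ that appends to a
path one step drawn from $Q_n$. For $s\le t$, set
\[
T_{s,t}\varphi(\lambda_{0:s})=\int\varphi(\lambda_{0:t})
\prod_{m=s+1}^t\Psi_m(\lambda_{0:m})Q_m(\lambda_{m-1},d\lambda_m),
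\qquad W_{s,t}=T_{s,t}1,
\]
and $R_{s+1:t}\mu(\varphi)=\mu(T_{s,t}\varphi)/\mu(W_{s,t})$ for a
probability measure $\mu\in\mathcal P(E^{s+1})$. The filter is
$\eta_n=R_{1:n}\zeta$. The random measure $R_n^N\mu$ is obtained by
drawing $N$ independent paths from $\mu\bar Q_n$ and giving them
normalised weights proportional to $\Psi_n$. We write
$R^N_{s+1:t}=R^N_t\cdots R^N_{s+1}$. The particle filter is
$\eta_n^N=R^N_{1:n}\zeta$, with $\eta_0^N=\zeta$, and its error is
\[
\Err^p_{n,N}=\sup_f\Ex\,|\eta_n^N(f)-\eta_n(f)| ,
\]
where $f$ ranges over the functions of the last $p\ge1$ coordinates
with $\|f\|_\infty\le1$. The algorithm and the error are those of
\citet{CDR11}. All our upper bounds are proved for the $L^2$ norm
$\|\cdot\|_2$ of $\eta_n^N(f)-\eta_n(f)$.

Let $G_m(\lambda_{0:m})$ be the product of $\Psi_m(\lambda_{0:m})$ and
of the density of $Q_m(\lambda_{m-1},\cdot)$ with respect to $\xi$ at
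$\lambda_m$. We choose this density jointly measurable, with values in
$[\varepsilon_m,1/\varepsilon_m]$. Put
\[
w_{m,1}=v_{m,1}+2\log(1/\varepsilon_m),\qquad w_{m,k}=v_{m,k}\quad(k\ge2).
\]
Then $\var_k\log G_m\le w_{m,k}$ for $k\ge1$, and consequently
\begin{equation}\label{eq:varW}
\var_k\log W_{s,t}\le\sum_{m=s+1}^t w_{m,m-s+k},\qquad k\ge0 .
\end{equation}
For a model with memory $v$, we write $w_k$ for $w_{m,k}$ and set
\[
\pi_k=e^{-(w_1+\dots+w_k)},\qquad U_k=\pi_0+\dots+\pi_{k-1}\ge k\pi_k .
\]
Thus $\pi_0=1$, and $\pi_k=\varepsilon^2e^{-V_k}$ for $k\ge1$. Unless
stated otherwise, $C$ is a constant that depends only on $\varepsilon$
and $v$, and may change from line to line. We denote by $\F_q$ the
$\sigma$-field generated by $\lambda_{0:q}$.

\section{Forgetting properties of the filter\label{sec:forget}}

We compare the filter with a model of independent random intervals. Fix
$t$, and let $D_1,\dots,D_t$ be independent variables in
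$\{1,2,\dots,\infty\}$ with $\Pb(D_m\le k)=e^{-w_{m,k}}$. Call $u\le t$
a \emph{cut} if $D_m\le m-u$ for all $m\in(u,t]$. Let $\delta(b,c,t)$
be the probability that there is no cut in $[b,c]$; it equals one if
$b>c$.

\begin{lem}\label{lem:forget}
Let $0\le b\le c<t$, $\delta=\delta(b,c,t)$ and $x,x'\in E^{b+1}$. Put
$\nu=R_{b+1:t}\delta_x$ and $\nu'=R_{b+1:t}\delta_{x'}$. For every
bounded function $f$ of $\lambda_{c+1:t}$,
\begin{equation}\label{eq:tv}
|\nu(f)-\nu'(f)|\le\delta\,\osc f .
\end{equation}
If moreover $f>0$, then
\begin{equation}\label{eq:ratio}
\nu(f)/\nu'(f)\le\{(1+\delta)/(1-\delta)\}^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a family of potentials.} Let $g_m^k$ be the infimum of
$\log G_m$ over all coordinates except the last $k$. This function is
universally measurable, which is enough for the integrals below. It
increases with $k$, and $\log G_m-w_{m,k}\le g_m^k\le\log G_m$. For
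$0\le u<m$, define
\[
\log G_m^u=\min_{1\le k\le m-u}\{g_m^k+w_{m,k}-w_{m,m-u}\},
\]
a function of $\lambda_{u+1:m}$ only. Put also $G_m^{-\infty}=G_m$ and
$w_{m,\infty}=0$. Then, for $u\le r<m$,
\begin{equation}\label{eq:family}
\exp(w_{m,m-u}-w_{m,m-r})\le G_m^r/G_m^u\le1 .
\end{equation}
For $u=-\infty$ this follows from the bounds on $g_m^k$. For finite
$u$, the left inequality holds because $\log G_m^u+w_{m,m-u}$ is a
minimum over a larger set than $\log G_m^r+w_{m,m-r}$. The right one
holds because each term in the minimum defining $\log G_m^u$ is at
least $\log G_m^r$. For $k\le m-r$ use $w_{m,m-u}\le w_{m,m-r}$, and
for $k>m-r$ note that the term is at least $g_m^k\ge g_m^{m-r}$.

\emph{Step 2: a decomposition.} Fix a bounded positive function $\phi$
of $\lambda_{c+1:t}$. For $0\le r\le t$ and $u\le r$, let
$\mathcal M(u,r)$ be the set of probability measures on $E^{t+1}$ of
the form
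\[
\mu(d\lambda_{0:r})\,\phi\prod_{m=r+1}^tG_m^u\,\xi(d\lambda_m),
\]
where $\mu$ is a finite positive measure. These sets are convex and
increase with $r$. If $r\le c$, all the elements of $\mathcal M(r,r)$
give the same law to $\lambda_{c+1:t}$.

Let $u<r$ and $\rho\in\mathcal M(u,r)$. For $r\le j\le t$, put
\[
H_j=\prod_{m=j+1}^tG_m^r/G_m^u,\qquad
\theta_j=\prod_{m=j+1}^t\exp(w_{m,m-u}-w_{m,m-r}),
\]
and let $H_{r-1}=\theta_{r-1}=0$. By \eqref{eq:family}, both sequences
increase to $H_t=\theta_t=1$, and $H_j\ge\theta_j$. The measure
$(H_j-H_{j-1})\rho$ is a multiple of an element of $\mathcal M(r,j)$,
because $(H_j-H_{j-1})/H_j$ is $\F_j$-measurable. So $\rho$ is a
mixture of elements of the sets $\mathcal M(r,j)$, in which the index
$j$ has distribution function $\rho(H_j)\ge\theta_j$. Couple this index
with a larger one that has distribution function $\theta_j$. Since the
sets are convex and increasing, we obtain
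\begin{equation}\label{eq:mixture}
\rho=\sum_{j=r}^t(\theta_j-\theta_{j-1})\rho_j,\qquad
\rho_j\in\mathcal M(r,j),
\end{equation}
where the coefficients do not depend on $\rho$.

\emph{Step 3: comparison with the intervals.} Let $d(u,r)$ be the
supremum of $|\rho(f)-\rho'(f)|$ over $\rho,\rho'\in\mathcal M(u,r)$
and functions $f$ of $\lambda_{c+1:t}$ with values in $[0,1]$. Then
$d\le1$ and $d(r,r)=0$ for $r\le c$. By \eqref{eq:mixture},
\[
d(u,r)\le\sum_{j=r}^t(\theta_j-\theta_{j-1})\,d(r,j),\qquad u<r\le c .
\]
Let $\Delta(u,r)$ be the probability that there is no cut in $[r,c]$,
given that $D_m\le m-u$ for all $m\in(r,t]$. It equals $1$ if $r>c$,
and $0$ if $u=r\le c$. Under this conditioning, consider the largest
$m\in(r,t]$ with $D_m>m-r$, or $r$ if there is none. This index has
distribution function $\theta_j$. Given that it equals $j$, there is no
cut in $[r,j)$, and the $D_m$ with $m>j$ are conditioned only on
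$D_m\le m-r$. Hence $\Delta$ satisfies the last display with equality.
By backward induction on $r$, we get $d\le\Delta$, and in particular
$d(-\infty,b)\le\delta$. Taking $\phi=1$ proves \eqref{eq:tv}.

\emph{Step 4: the ratio.} Let $f>0$, $a=\nu(f)$, $a'=\nu'(f)$ and
$z=\sqrt{aa'}$. Apply $d(-\infty,b)\le\delta$ with $\phi=z+f$ to the
function $f/(z+f)$. This gives
\[
\delta\ge\frac a{z+a}-\frac{a'}{z+a'}
=\frac{\sqrt a-\sqrt{a'}}{\sqrt a+\sqrt{a'}},
\]
which is \eqref{eq:ratio}.
\end{proof}

\begin{lem}\label{lem:renewal}
If the model has memory $v$, then for $0\le b\le c<t$,
\[
\delta(b,c,t)\le
\frac{\sum_{i=0}^{c-b}(\pi_i-\pi_{i+t-c})}{\sum_{i=0}^{c-b}\pi_i}
\le\frac{U_{t-c}}{U_{t-b}} .
\]
\end{lem}

\begin{proof}
The point $u$ is a cut with probability $\pi_{t-u}$. The expected
number of cuts in $[b,c]$ is therefore $\sum_{i=0}^{c-b}\pi_{i+t-c}$.
The event that the largest of these cuts is $u$ depends only on
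$(D_m)_{m>u}$. Given this event, $u-i$ is a cut with probability
$\pi_i$, so the conditional expected number of cuts is at most
$\sum_{i=0}^{c-b}\pi_i$. This proves the first inequality. Its
right-hand side equals $1-(U_{t-b+1}-U_{t-c})/U_{c-b+1}$, which is at
most $U_{t-c}/U_{t-b+1}$.
\end{proof}

\section{Propagation of the sampling error\label{sec:prop}}

For $\mu\in\mathcal P(E^{s+1})$ and $s\le q\le n$, write
$\mu_q=R_{s+1:q}\mu$ and
\[
h_{q,n}=\frac{W_{q,n}}{\mu_q(W_{q,n})},\qquad
\chi_{q,n}(\mu)=\mu_q(h_{q,n}^2)=\mu_n(h_{q,n}) .
\]
The function $h_{q,n}$ is the density of $\mu_n$ with respect to
$\mu_q$ on $\F_q$. By \eqref{eq:varW}, it satisfies
\begin{equation}\label{eq:crude}
1\le\chi_{q,n}(\mu)\le\sup h_{q,n}\le\exp\sum_{m=q+1}^nw_{m,m-q}.
\end{equation}
The next lemma bounds the effect at time $n$ of the sampling done
between times $s$ and $t$.

\begin{lem}\label{lem:block}
Let $0\le s<t\le n$. Suppose that
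$\sum_{q=r+1}^te^{v_{q,0}}\chi_{q,n}(\nu)\le\Sigma$ for all
$r\in[s,t)$ and $\nu\in\mathcal P(E^{r+1})$. Let $f$ be bounded on
$E^{n+1}$, and put $F(x)=R_{t+1:n}\delta_x(f)$ for $x\in E^{t+1}$.
Then, for all $\mu\in\mathcal P(E^{s+1})$,
\[
\|R_{t+1:n}R^N_{s+1:t}\mu(f)-R_{s+1:n}\mu(f)\|_2
\le\sqrt{8\Sigma/N}\,\osc F .
\]
\end{lem}

\begin{proof}
Subtracting a constant, we may assume that $R_{s+1:n}\mu(f)=0$. Then
$|F|\le\osc F$, and the error $e$ satisfies $|e|\le\osc F$. We may
therefore assume that $N\ge2\Sigma$.

Write $W_q=W_{q,n}$. Let $S_q^N$ be the unweighted empirical measure of
the paths drawn at time $q$, and define
\[
\Gamma_s=\mu/\mu(W_s),\qquad
\Gamma_q(\varphi)=\Gamma_{q-1}(1)\,S_q^N(\Psi_q\varphi).
\]
Then $e=\Gamma_t(W_tF)/\Gamma_t(W_t)$. For each $r$ and $\varphi$, the
sequence $\Gamma_q(T_{q,r}\varphi)$, $s\le q\le r$, is a martingale.
Introduce the positive linear functionals
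\[
B_q(\varphi)=\Ex\big[\Gamma_{q-1}(1)\,
\Gamma_{q-1}(\bar Q_q(\Psi_q^2\varphi))\big].
\]
The paths drawn at each step are conditionally independent. Summing the
covariances of the martingale increments thus gives
\begin{equation}\label{eq:cov}
\mathrm{Cov}\{\Gamma_r(\varphi),\Gamma_r(\varphi')\}
\le\frac1N\sum_{q=s+1}^rB_q(T_{q,r}\varphi\cdot T_{q,r}\varphi')
\end{equation}
whenever $\varphi=\varphi'$ or $\varphi,\varphi'\ge0$.

Put $\psi_r=\bar Q_r(\Psi_r^2W_r^2)$. For $q<r$ and
$\nu\in\mathcal P(E^{q+1})$, let $\nu^-=\nu_{r-1}\bar Q_r$. Since
$\sup\Psi_r\le e^{v_{r,0}}\nu^-(\Psi_r)$,
\[
\frac{\nu(W_{q,r-1})\,\nu(T_{q,r-1}\psi_r)}{\nu(W_q)^2}
=\frac{\nu^-(\Psi_r^2W_r^2)}{\nu^-(\Psi_rW_r)^2}
\le e^{v_{r,0}}\chi_{r,n}(\nu).
\]
Hence, for $s\le q<t$,
\begin{equation}\label{eq:sum}
\sum_{r=q+1}^t\nu(W_{q,r-1})\,\nu(T_{q,r-1}\psi_r)\le\Sigma\,\nu(W_q)^2 .
\end{equation}
Now consider the finite quantity
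\[
B=\sum_{r=s+1}^tB_r(W_r^2)
=\sum_{r=s+1}^t\Ex[\Gamma_{r-1}(1)\Gamma_{r-1}(\psi_r)] .
\]
Write each expectation as a product of means plus a covariance. By
\eqref{eq:sum} with $\nu=\mu$, the products of means add up to at most
$\Sigma$. By \eqref{eq:cov}, and \eqref{eq:sum} for Dirac masses, the
covariances add up to at most
\[
\frac1N\sum_{q=s+1}^{t-1}
B_q\Big(\sum_{r=q+1}^tW_{q,r-1}\,T_{q,r-1}\psi_r\Big)\le\frac\Sigma N B .
\]
Therefore $B\le2\Sigma$.

The variables $\Gamma_t(W_tF)$ and $\Gamma_t(W_t)$ have means $0$ and
$1$, and $|T_{q,t}(W_tF)|\le W_q\osc F$. By \eqref{eq:cov}, their
variances are at most $(\osc F)^2B/N$ and $B/N$. The identity
$e=\Gamma_t(W_tF)+e\{1-\Gamma_t(W_t)\}$ now gives
$\|e\|_2\le2\sqrt{B/N}\osc F$.
\end{proof}

Blocks of length one give a bound for time-dependent constants. It
covers the setting of Theorem 7 of \citet{CDR11}, and unlike that
theorem it has no truncation term.

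\begin{prop}\label{prop:general}
Under Hypotheses 1 and 2, for all $n,p,N\ge1$,
\[
\Err^p_{n,N}\le\frac6{\sqrt N}\sum_{i=1}^n\delta(i,n-p,n)
\exp\Big\{\frac12\Big(v_{i,0}+\sum_{m=i+1}^nw_{m,m-i}\Big)\Big\}.
\]
\end{prop}

\begin{proof}
Write $\eta_n^N-\eta_n=\sum_{i=1}^n(R_{i+1:n}\eta_i^N-R_{i:n}\eta_{i-1}^N)$.
Apply Lemma \ref{lem:block} to the $i$-th term, conditionally on
$\eta^N_{i-1}$, with $s=i-1$ and $t=i$. The constant $\Sigma$ is given
by \eqref{eq:crude}, and $\osc F\le2\delta(i,n-p,n)$ by \eqref{eq:tv}.
\end{proof}

For sharp time-uniform results we use blocks of doubling length. Set
\[
\mathcal S(K)=\sup\Big\{\sum_{q=s+1}^n\chi_{q,n}(\mu):\
0\le s<n\le s+K,\ \mu\in\mathcal P(E^{s+1})\Big\}.
\]
For a model with memory $v$, \eqref{eq:crude} gives
$\mathcal S(K)\le K/\pi_K$.

\begin{lem}\label{lem:dyadic}
If the model has memory $v$, then for all $n,p,N\ge1$ and $J\ge0$,
\[
\Err^p_{n,N}\le\frac{2U_p}{U_{2^Jp}}+\frac{6e^{v_0/2}}{\sqrt N}
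\Big\{\sqrt{\mathcal S(p)}+\sum_{j=1}^J\frac{U_p}{U_{2^{j-1}p}}
\sqrt{\mathcal S(2^jp)}\Big\}.
\]
\end{lem}

\begin{proof}
Let $n_{-1}=n$, let $n_j=\max(n-2^jp,0)$ for $j\ge0$, and put
$Y_j=R_{n_j+1:n}\eta^N_{n_j}(f)$. Then
\[
\eta_n^N(f)-\eta_n(f)=\sum_{j=0}^J(Y_{j-1}-Y_j)+\{Y_J-\eta_n(f)\}.
\]
If $j\ge0$ and $n_j>0$, Lemmas \ref{lem:forget} and \ref{lem:renewal}
show that $x\mapsto R_{n_j+1:n}\delta_x(f)$ has oscillation at most
$2U_p/U_{2^jp}$. This bounds the last term, which vanishes if $n_J=0$.
The $j$-th term of the sum vanishes if $n_{j-1}=0$. Otherwise we apply
Lemma \ref{lem:block} to it, conditionally on $\eta^N_{n_j}$, with
$s=n_j$, $t=n_{j-1}$ and $\Sigma=e^{v_0}\mathcal S(2^jp)$. For $j=0$ we
use $\osc F\le2$.
\end{proof}

\section{Average size of the weights\label{sec:weights}}

In this section the model has memory $v$, with $\sum kv_k^2<\infty$. We
show that $\mathcal S(K)\le CK$. Doubling the horizon changes $h_{q,n}$
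by a factor $1+O(kv_k)$, where $k=n-q$, and the product of these
factors may diverge. The point is that their first-order effect on
$\chi_{q,n}$ cancels when we average over $q$.

Since $v$ is nonincreasing, $kw_k\to0$. Consequently
\begin{equation}\label{eq:regular}
\pi_i\le C\pi_k\Big(\frac{k+1}{i+1}\Big)^{1/4},\qquad0\le i\le k .
\end{equation}
We fix $s$ and $\mu\in\mathcal P(E^{s+1})$. All times below are at
least $s$, and no constant depends on $s$ or $\mu$.

\begin{lem}\label{lem:scale}
There are $j_0\ge1$ and numbers $e_j\in[0,1/100]$, $j\ge j_0$, which
depend only on $\varepsilon$ and $v$, such that $\sum e_j^2<\infty$
and, with $\ell=64^j$,
\begin{align}
|h_{q,t'}/h_{q,t}-1|&\le e_j
&&\text{if }q+\ell\le t\le t'\le q+128\ell,\label{eq:A}\\
|\mu_t(h_{q,t}\mid\F_b)/\chi_{q,t}(\mu)-1|&\le e_j
&&\text{if }b+\ell\le q\le t\le b+128\ell.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
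Put $\omega(\ell)=\ell^{-1/2}\sum_{r\le\ell}r^{1/2}w_r$. By the
Cauchy-Schwarz inequality,
$\omega(\ell)^2\le2\ell^{-1/2}\sum_{r\le\ell}r^{3/2}w_r^2$. Hence
$\sum_j\omega(64^j)^2\le C\sum_rrw_r^2<\infty$. By monotonicity, we
also have $\ell w_{\ell/2}\le C\omega(\ell)$.

Let $q\ge b+\ell$, let $t,t'\in[q,b+128\ell]$, and put $c=b+\ell/2$.
For $i\le\ell/2$,
\[
\pi_i-\pi_{i+t-c}\le\pi_i\Big(\sum_{r=i+1}^{\ell/2}w_r
+128\,\ell w_{\ell/2}\Big).
\]
By Lemma \ref{lem:renewal} and \eqref{eq:regular}, in which we weaken
the exponent to $1/2$,
\[
\delta(b,c,t)\le128\,\ell w_{\ell/2}+\frac C\ell\sum_{r\le\ell/2}w_r
\sum_{i<r}\Big(\frac\ell{i+1}\Big)^{1/2}\le C\omega(\ell).
\]
By \eqref{eq:varW}, setting the coordinates $\lambda_{0:c}$ to fixed
values changes $\log W_{q,t'}$ by at most $128\,\ell w_{\ell/2}$. Apply
\eqref{eq:ratio} to the resulting function of $\lambda_{c+1:q}$. For
large $\ell$, we find that the ratio of any two values of
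$x\mapsto R_{b+1:t}\delta_x(W_{q,t'})$ is at most $1+C\omega(\ell)$.
Therefore
\[
\Big|\frac{\mu_t(h_{q,t'}\mid\F_b)}{\mu_t(h_{q,t'})}-1\Big|
\le e_j:=C\omega(\ell).
\]
The case $t'=t$ is \eqref{eq:B}. Replacing $(b,q)$ by $(q,t)$ gives
\eqref{eq:A}, because
\begin{equation}\label{eq:mart}
h_{q,t'}/h_{q,t}=\mu_t(h_{t,t'}\mid\F_q),\qquad\mu_t(h_{t,t'})=1 .
\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:average}
One has $\mathcal S(K)\le CK$ for all $K\ge1$.
\end{lem}

\begin{proof}
A block of level $j$ is an interval of integers $I=(b-\ell,b]$, where
$\ell=64^j$ and $b\in\{s+\ell,s+2\ell,\dots\}$. Its horizon is
$t=b+\ell$. Put
\[
A_I=\frac1\ell\sum_{q\in I}h_{q,t},\qquad
m_I=\mu_t(A_I)=\frac1\ell\sum_{q\in I}\chi_{q,t}(\mu),\qquad
Z_I=A_I-m_I .
\]
Let $m_j\ge1$ and $\sigma_j^2$ be the suprema of $m_I$ and of
$\mu_t(Z_I^2)$ over the blocks of level $j$. By \eqref{eq:crude},
$m_{j_0}$ and $\sigma_{j_0}$ are at most $C$. We claim that, for
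$j\ge j_0$,
\begin{equation}\label{eq:rec}
m_{j+1}\le(1+e_j^2)m_j+2e_j\sigma_j,\qquad
\sigma_{j+1}\le\tfrac12\sigma_j+5e_jm_j .
\end{equation}
Write $e,m,\sigma$ for $e_j,m_j,\sigma_j$. Let $I'$ be a block of level
$j+1$, with horizon $t'$. It is the union of consecutive blocks
$I_1,\dots,I_{64}$ of level $j$, with right ends $b_i$ and horizons
$t_i$. Every $q\in I'$ satisfies $t'-q\le128\ell$.

\emph{The mean.} Fix $i$, and let $M_q=h_{q,t'}/h_{q,t_i}$ for
$q\in I_i$. By \eqref{eq:mart} and \eqref{eq:A}, this is a
$\mu_{t_i}$-martingale with mean one, and $|M_q-1|\le e$. Thus
\[
\chi_{q,t'}(\mu)=\mu_{t_i}(h_{q,t_i}M_q^2)
\le(1+e^2)\chi_{q,t_i}(\mu)+2\mu_{t_i}\{h_{q,t_i}(M_{b_i}-1)\}.
\]
The average of the last term over $q\in I_i$ is
$2\mu_{t_i}\{Z_{I_i}(M_{b_i}-1)\}\le2e\sigma$. Averaging over $i$ as
well proves the first inequality in \eqref{eq:rec}.

\emph{The variance.} Write $Z_i=Z_{I_i}$, which is
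$\F_{b_i}$-measurable. By \eqref{eq:A}, for $t_i\le t\le t'$ the
density of $\mu_t$ with respect to $\mu_{t_i}$ on $\F_{b_i}$ lies in
$[1-e,1+e]$. In particular, $\mu_t(Z_i^2)\le(1+e)\sigma^2$. If
$k\ge i+2$, then \eqref{eq:B} gives
$|\mu_{t_k}(Z_k\mid\F_{b_i})|\le em$. Hence
\[
|\mu_{t'}(Z_iZ_k)|\le|\mu_{t_k}(Z_iZ_k)|+e\,\mu_{t_k}(|Z_iZ_k|)
\le2e\sigma(m+\sigma).
\]
There are fewer than $3\cdot64$ pairs $(i,k)$ with $|i-k|\le1$. So the
norm in $L^2(\mu_{t'})$ satisfies
\[
\Big\|\frac1{64}\sum_iZ_i\Big\|^2\le\frac{\sigma^2}{16}+2e\sigma^2+2e\sigma m
\le\Big(\frac18+\frac1{50}\Big)\sigma^2+16e^2m^2
\le(0.4\,\sigma+4em)^2 .
\]
By \eqref{eq:A} again, $A_{I'}$ differs from $\frac1{64}\sum_iA_{I_i}$
by at most $\frac e{64}\sum_iA_{I_i}$, whose norm is at most
$e(m+2\sigma)$. Thus $A_{I'}$ is within $0.42\,\sigma+5em$ of a
constant in $L^2(\mu_{t'})$. This proves the second inequality in
\eqref{eq:rec}.

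\emph{Conclusion.} Let $\bar m_j=\max_{j_0\le i\le j}m_i$. Iterating
the second inequality gives $\sigma_j\le\bar m_je_j'$, where
\[
e_j'=2^{j_0-j}C+5\sum_{i=j_0}^{j-1}2^{i+1-j}e_i
\]
is square summable. Then
$\bar m_{j+1}\le(1+e_j^2+2e_je_j')\bar m_j$, so $\sup_jm_j\le C$.

Finally, let $s<n\le s+K$. Replace $\Psi_m$ by $1$ for $m>n$. The model
still has memory $v$, and now $h_{q,t}=h_{q,n}$ for $q\le n\le t$. Take
the least $j\ge j_0$ with $64^j\ge K$. The first block of level $j$
gives $\sum_{q=s+1}^n\chi_{q,n}(\mu)\le64^jm_j\le CK$.
\end{proof}

\section{Main result\label{sec:main}}

\begin{thm}\label{thm:main}
Consider a model with memory $v$ and any initial law.
\begin{enumerate}
\item[(a)] If $\sum_ke^{-V_k}=\infty$, then
$\lim_{N\to\infty}\sup_n\Err^p_{n,N}=0$ for every $p$.
\item[(b)] If $\limsup_kV_k/\log k<1/3$, then for every $p$ there is
$C_p$, depending only on $\varepsilon$, $v$ and $p$, such that
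$\sup_n\Err^p_{n,N}\le C_p/\sqrt N$ for all $N$.
\item[(c)] If $\sum_kkv_k^2<\infty$, then there is $C$, depending only
on $\varepsilon$ and $v$, such that
\[
\sup_n\Err^p_{n,N}\le C\sqrt{p/N}\qquad\text{for all }p,N\ge1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma \ref{lem:dyadic}, whose right-hand side does not depend on
$n$.

(a) Here $U_K\to\infty$. Let $N\to\infty$, and then $J\to\infty$.

(b) For some $\gamma<1/3$ we have $1/\pi_K\le CK^\gamma$. Hence
$1/U_K\le CK^{\gamma-1}$ and $\mathcal S(K)\le CK^{1+\gamma}$. For
fixed $p$, the $j$-th term of the sum is $O(2^{j(3\gamma-1)/2})$. Let
$J\to\infty$.

(c) By \eqref{eq:regular}, $U_p\le Cp\pi_p$ and
$U_{2^jp}\ge2^jp\,\pi_{2^jp}\ge C^{-1}2^{3j/4}p\pi_p$. By Lemma
\ref{lem:average}, the $j$-th term of the sum is then at most
$C2^{-j/4}\sqrt p$. Let $J\to\infty$.
\end{proof}

If $V_k\le\gamma\log k+O(1)$ with $1/3<\gamma<1$, the estimates in (b)
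still apply. Taking $2^J$ of order $N^{1/(1+\gamma)}$ gives the
time-uniform rate $N^{-(1-\gamma)/(1+\gamma)}$ for fixed $p$.

\begin{cor}\label{cor:CDR}
Under the assumptions of Corollary 8 of \citet{CDR11}, with arbitrary
$\tau<1$ and $c<\infty$, there is a constant $C$ such that
$\sup_n\Err^p_{n,N}\le C\sqrt{p/N}$ for all $p$ and $N$.
\end{cor}

\begin{proof}
These models have memory $v_k=O(\tau^k)$, so part (c) applies.
\end{proof}

\section{Optimality of the conditions\label{sec:opt}}

\begin{thm}\label{thm:opt}
\begin{enumerate}
\item[(a)] If $\sum_ke^{-V_k}<\infty$, there is a two-state model with
memory $v$ such that $\liminf_n\Err^1_{n,N}\ge1/2$ for every $N$.
\item[(b)] For every $\gamma>1/3$, there is a model whose memory
satisfies $V_k\le\gamma\log k+O(1)$, and for which
$\sup_{n,N}\sqrt N\,\Err^1_{n,N}=\infty$. There is also a model with
memory $v$ and this last property for every $v$ such that
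$\limsup_kV_k/\log k>2$.
\item[(c)] If $\sum_kkv_k^2=\infty$, there is a two-state model with
memory $v$ such that $\sup_{n,p,N}\sqrt{N/p}\,\Err^p_{n,N}=\infty$.
Moreover, there is a model with memory $0$ such that
$\Err^p_{n,N}\ge c_0\min(1,\sqrt{p/N})$ for all $n\ge p$ and all $N$,
where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

The potentials below are bounded. Up to a constant factor, they are
therefore the likelihoods of a sequence of binary observations.

For (b) and (c) we use the central limit theorem for particle filters
\citep[Chapter 9]{DM04}; see also \citet{Ch04}. Let
$\eta_q^-=\eta_{q-1}\bar Q_q$, and let $H_{q,n}$ be the density of
$\eta_n$ with respect to $\eta_q^-$ on $\F_q$. For bounded positive
potentials, bounded $f$ and fixed $n$, the variable
$\sqrt N(\eta_n^N-\eta_n)(f)$ converges in law to a centred Gaussian
with variance
\begin{equation}\label{eq:clt}
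\mathcal V_n(f)=\sum_{q=1}^n\eta_q^-\big(H_{q,n}^2\,
\{\eta_n(f\mid\F_q)-\eta_n(f)\}^2\big).
\end{equation}
By Fatou's lemma,
$\liminf_N\sqrt N\,\Err^p_{n,N}\ge\{2\mathcal V_n(f)/\pi\}^{1/2}$ for
every $f$ allowed in the definition of $\Err^p_{n,N}$.

\subsection{Loss of consistency}

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Let $E=\{-1,1\}$ and $\Lambda_0=1$, and let the chain change sign with
probability $\alpha\le1/2$ at each step. Let $L_n$ be the length of the
last constant run of $\lambda_{0:n}$, with $L_n=\infty$ if the whole
path is constant. Put $\log\Psi_n=-v_{L_n}$, where $v_\infty=0$. If two
paths share their last $k$ coordinates, then either they have the same
$L_n$ or both have $L_n\ge k$. So the model has memory $v$.

Let $\alpha'=\alpha/(1-\alpha)$. Consider a path whose runs after the
first one have lengths $l_1,\dots,l_r$. Its weight relative to the
constant path is $\prod_i\alpha'e^{-V_{l_i}}$. Choose $\alpha$ so that
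$\alpha'\sum_{l\ge1}e^{-V_l}\le1/4$. The total relative weight is then
at most $4/3$. Thus $\eta_n$ gives mass at least $3/4$ to the constant
path, and $\eta_n(\lambda_n)\ge1/2$ for all $n$.

The pairs $(\lambda_n,L_n)$ of the $N$ particles form a homogeneous
Markov chain, whose transition is invariant under a global change of
sign. From any state, it reaches in two steps the state in which all
pairs equal $(1,1)$, with probability at least $\alpha^{2N}$. By
Doeblin's theorem, it converges in total variation to its unique
invariant law. That law is symmetric, so $\Ex\,\eta_n^N(\lambda_n)\to0$
as $n\to\infty$.
\end{proof}

\subsection{Loss of the Monte Carlo rate}

The exponent $3\gamma-1$ in the proof of Theorem \ref{thm:main}(b)
contains one $\gamma$ from the weights and two from the squared
forgetting coefficient. The following model nearly attains both losses.

\begin{proof}[Proof of Theorem \ref{thm:opt}(b), first assertion]
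We may assume that $\gamma<1$. Choose an integer $M\ge2$ such that
$\gamma'=\gamma(M-1)/(M+2)>1/3$, and let $L$ be a large multiple of
$M$. Put
\[
\kappa=\frac{\gamma\log L}{M+2},\quad
\Theta=e^{\kappa(M-1)}=L^{\gamma'},\quad
J=\lfloor2^{-M-2}\Theta\rfloor,\quad d_i=L^i,\quad a_i=\frac\kappa{d_i}.
\]
For large $L$ we have $\kappa\ge1$, $J\ge1$, $J+M\le L$ and
$\kappa J\le L$. The states $\Lambda_t=(X_t,B_t^1,B_t^2,\dots)$ are
i.i.d.\ with independent components. The $X_t$ are uniform signs, and
the $B_t^i\in\{0,1\}$ have odds $e^{-\kappa M}$ of being $1$.

\emph{The potentials.} Time is divided into consecutive epochs
$I=1,2,\dots$. The potentials of an epoch involve only the states of
that epoch. Epoch $I$ consists of the following parts, in this order.
\begin{enumerate}
\item An opening part of length $Md_I$. Its output is the sign $X$ at
its first time. For each $i\le I$, divide this part into periods of
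length $Md_i$. At every time of the period that starts at $t$, add
$a_iB_t^i$ to the log-potential.
\item Stages $i=I,I-1,\dots,1$. The input $y$ of a stage is the output
of the preceding part. Stage $i$ consists of $J+M$ slots of length
$d_i$. For $j\le J$, let $x_j$ be the sign at the first time of slot
$j$. At every time of slot $j$, the log-potential is
\[
-a_i\,\mathbf 1\{\text{the }x_k,\ k\in(j-M,j]\cap[1,J],
\text{ are not all equal}\}
+\tfrac12a_{i+1}\,y\,x_j\,\mathbf 1\{j\le J\}.
\]
The output of the stage is $x_J$.
\item A last time $n$, with log-potential $\frac12a_1yX_n$, where $y$
is the output of stage $1$.
\end{enumerate}
At each time and for each $i$, at most one term has coefficient $a_i$.
Its oscillation is at most $a_i$. It depends only on the last
$(M+2)d_i$ states, because $(J+M)d_{i-1}\le d_i$. So the model has
memory $v_k=\sum_{i\ge1}a_i\mathbf 1\{(M+2)d_i>k\}$, and
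\[
V_k\le\sum_{i\ge1}a_i\min\{k,(M+2)d_i\}\le\gamma\log k+O(1).
\]

\emph{Transmission through a stage.} Let $P_0$ be the law of
$x_1,\dots,x_J$ weighted by the terms with coefficient $a_i$ alone. A
sign change between $x_k$ and $x_{k+1}$ costs a factor $e^{-\kappa}$ in
each of the slots $k+1,\dots,k+M-1$. Select the first sign change, then
the first one at distance at least $M-1$ from it, and so on. The
selected changes are penalised in disjoint sets of slots. A given
selection of $l$ changes comes from at most $2^{Ml}$ sets of changes.
Therefore
\[
1/P_0(x_1=\dots=x_J)\le(1+2^M/\Theta)^J\le e^{1/4}<4/3 .
\]
The input acts on each $x_j$ with the field $\theta y$, where
$\theta=\kappa/(2L)$. By symmetry, the total weight of a stage does not
depend on $y$. Under $\eta_n$ the outputs therefore form a Markov
chain, and the conditional mean of an output given the input $y$ is
$ry$, where
\[
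r=\frac{P_0\{x_J\sinh(\theta\sum_jx_j)\}}{P_0\{\cosh(\theta\sum_jx_j)\}}
\ge\Big(\frac34-\frac14\Big)\tanh(\theta J)\ge\frac J{8L}.
\]
Take $f=X_n$, where $n$ is the last time of epoch $I$. Then
$\eta_n(f)=0$, and $|\eta_n(f\mid\F_q)|=r^I\tanh(a_1/2)$ for every $q$
in the opening part.

\emph{The weights.} Since $M$ divides $L$, at least $(L/M)^I$ times $q$
of the opening part lie, for every $i\le I$, among the first $d_i$
times of their period of length $Md_i$. For such a $q$, let $A$ be the
event that the $I$ bits rewarded at time $q$ all equal $1$. Then
$\eta_n(A)=2^{-I}$ and $\eta_q^-(A)\le\Theta^{-I}$. By the
Cauchy-Schwarz inequality,
$\eta_q^-(H_{q,n}^2)\ge\eta_n(A)^2/\eta_q^-(A)\ge(\Theta/4)^I$. So
\eqref{eq:clt} gives
\[
\mathcal V_n(f)\ge\tanh^2(a_1/2)
\Big\{\frac{L\Theta}{4M}\Big(\frac J{8L}\Big)^2\Big\}^I .
\]
For fixed $M$, the quantity in braces is of order $L^{3\gamma'-1}$. It
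exceeds $1$ if $L$ is large, and then $\mathcal V_n(f)\to\infty$ as
$I\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b), second assertion]
There are $\beta>0$ and arbitrarily large $K'$ with
$V_{K'}\ge(2+\beta)\log K'$. Let $K$ be the largest index in $[1,K']$
with $v_K\ge1/K'$. Then $V_{K-1}\ge V_{K'}-1-v_1$. Hence
$e^{V_{K-1}}\tanh^2(v_K/2)$ is unbounded along a sequence of such
indices $K$.

Let the $\Lambda_t$ be i.i.d.\ uniform on $[0,1]$. To each $K$ in this
sequence, assign an epoch $[t,t+K]$, the epochs being disjoint. Let
$n=t+K$, $A=\{\lambda_t\le\alpha\}$ and
$f=\mathbf 1\{\lambda_n\le1/2\}$. Put
\[
\log\Psi_{t+k}=v_k\mathbf 1_A\quad(1\le k<K),\qquad
\log\Psi_n=v_K\mathbf 1_Af,
\]
and let all the other potentials equal $1$. The model has memory $v$.
Choose $\alpha$ so that $\eta_n(A)=1/2$; then $\alpha\le e^{-V_{K-1}}$.
On $A$, we have $H_{t,n}=1/(2\alpha)$ and
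$\eta_n(f\mid\F_t)-\eta_n(f)=\frac14\tanh(v_K/2)$. The term $q=t$ of
\eqref{eq:clt} is thus at least $e^{V_{K-1}}\tanh^2(v_K/2)/64$, which
is unbounded.
\end{proof}

\subsection{Dependence on the number of states}

\begin{proof}[Proof of Theorem \ref{thm:opt}(c)]
In both models the $\Lambda_t$ are i.i.d.\ uniform signs.

We may replace $v_k$ by $\min(v_k,1/k)$ for $k\ge1$. The series
$\sum kv_k^2$ still diverges: if $v_k\ge1/k$, then after the
replacement the terms with index in $[k/2,k]$ add up to at least $1/4$.
For $j\ge1$, put
\[
a_j=\tfrac12(v_{2^{j+1}}-v_{2^{j+2}}),\qquad b_j=2^ja_j\le1/4 .
\]
We have $2^{j+1}v_{2^{j+1}}=4\sum_{i\ge j}2^{j-i}b_i$. If $(b_j)$ were
square summable, then so would be $(2^jv_{2^j})$, and $\sum kv_k^2$
would converge. So $\sum b_j^2=\infty$.

For each $j\ge1$ and each positive odd multiple $t$ of $2^j$, add
$a_j\lambda_t$ to $\log\Psi_m$ at the times $m\in[t+2^j,t+2^{j+1})$.
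Each $\log\Psi_m$ contains at most one term for each $j$. Hence
$\var_k\log\Psi_m\le\sum_{j:2^{j+1}>k}2a_j\le v_k$, and the model has
memory $v$.

Take $p=n=2^{J+1}$ and $f=\lambda_1$. Then $\eta_n(f)=0$, and
$\mathcal V_n(f)=\sum_q\eta_q^-(H_{q,n}^2)$. The measures $\eta_n$ and
$\eta_q^-$ are product measures, so $\eta_q^-(H_{q,n}^2)$ is a product
over the coordinates of factors that are at least $1$. Let $q<2^J$, and
suppose that the coefficient of $2^j$ in the binary expansion of $q$ is
$1$, where $j\ge1$. Then $q\in[t,t+2^j)$ for an odd multiple $t$ of
$2^j$. The sign $\lambda_t$ is uniform under $\eta_q^-$, and has mean
$\tanh b_j$ under $\eta_n$. Its factor is $1+\tanh^2b_j$. Summing over
$1\le q<2^J$ gives
\[
\mathcal V_n(f)\ge2^J\prod_{j=1}^{J-1}\big(1+\tfrac12\tanh^2b_j\big)-1 .
\]
Thus $\mathcal V_n(f)/p\to\infty$ as $J\to\infty$.

For the last assertion, take $\Psi_m=1$ and $f=\lambda_{n-p+1}$. The
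error $Y=\eta_n^N(f)$ results from $p$ successive steps, started from
$0$, each of which averages $N$ conditionally independent signs whose
mean is the current value. Put $u=\min(1,p/N)$. Then
$\Ex Y^2=1-(1-1/N)^p\ge(1-e^{-1})u$. The Azuma-Hoeffding inequality
gives $\Ex e^{zY}\le e^{z^2p/(2N)}$ for all real $z$. As $|Y|\le1$, it
follows that $\Ex Y^4$ is at most an absolute constant times $u^2$. By
H\"older's inequality,
$\Ex|Y|\ge(\Ex Y^2)^{3/2}(\Ex Y^4)^{-1/2}\ge c_0\sqrt u$.
\end{proof}

In applications the memory is often known only up to a constant factor,
as in the bound $\phi\tau^k$ of \citet{CDR11}. In this form, each of
the three properties has a necessary and sufficient condition.

\begin{cor}\label{cor:iff}
Let $(\tau_k)_{k\ge0}$ be nonnegative and nonincreasing, and put
$\bar\tau_k=\tau_1+\dots+\tau_k$. Consider the class of models that
have memory $(\phi\tau_k)$ for some $\phi<\infty$. Every model in this
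class satisfies
\begin{enumerate}
\item[(a)] $\sup_n\Err^p_{n,N}\to0$ for each $p$, if and only if
$\liminf\bar\tau_k/\log k=0$;
\item[(b)] $\sup_n\Err^p_{n,N}=O(N^{-1/2})$ for each $p$, if and only
if $\lim\bar\tau_k/\log k=0$;
\item[(c)] $\sup_n\Err^p_{n,N}=O(\sqrt{p/N})$ uniformly in $p$, if and
only if $\sum k\tau_k^2<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\liminf\bar\tau_k/\log k=0$, then
$\sum_{k\le K}e^{-\phi\bar\tau_k}\ge Ke^{-\phi\bar\tau_K}$ is unbounded
for every $\phi$. Otherwise the series converges for large $\phi$.
Likewise, $\limsup\phi\bar\tau_k/\log k$ is either zero for every
$\phi$ or greater than $2$ for large $\phi$. Apply Theorems
\ref{thm:main} and \ref{thm:opt}.
\end{proof}

For instance, let $\tau_k=k^{-1}(\log k)^{-a}$ for large $k$. Then (a)
and (b) hold exactly when $a>0$, and (c) holds exactly when $a>1/2$.

\section{Applications to practical models\label{sec:appl}}

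\subsection{Mixture Kalman model}

\citet[Section 8.2]{CDR11} consider a scalar linear Gaussian model whose
coefficients are driven by a mixing chain. The variances are bounded
above and below, the autoregressive coefficient is bounded by some
$\bar h<1$ in modulus, and the observations are bounded. They show that
the potentials have bounded ratios and exponentially decaying memory.
Corollary \ref{cor:CDR} therefore applies. Their further condition
$\tau c^3<1$, in which $c$ grows exponentially with the square of the
bound on the observations, is not needed.

\subsection{Linear state processes with long memory}

Test functions of the whole path are covered by the following
consequence of the main theorem.

\begin{cor}\label{cor:path}
Suppose that the model has memory $v$, with $\sum kv_k^2<\infty$. For
every bounded function $f$ on $E^{n+1}$,
\[
\|\eta_n^N(f)-\eta_n(f)\|_2\le\frac C{\sqrt N}
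\Big(\osc f+\sum_{j\ge0}2^{j/2}\var_{2^j}f\Big).
\]
\end{cor}

\begin{proof}
Let $f_j$ be obtained from $f$ by setting all but the last $2^j$
coordinates to a fixed point of $E$. Then
$f=f_0+\sum_{j\ge0}(f_{j+1}-f_j)$, and the sum is finite. Its $j$-th
term depends on the last $2^{j+1}$ coordinates and is bounded by
$\var_{2^j}f$. Apply the $L^2$ form of Theorem \ref{thm:main}(c) to
each term, after centring $f_0$.
\end{proof}

Let $(\Lambda_n)$ take values in a bounded interval and satisfy
Hypothesis 1 with a fixed $\varepsilon$. Consider the state
\[
X_n=\sum_{k=0}^n\theta_k\Lambda_{n-k},\qquad\text{with }\quad
\tau_k=\sum_{i\ge k}|\theta_i|<\infty .
\]
Suppose that the log-likelihood of the $n$-th observation is a
Lipschitz function of $X_n$, uniformly in $n$. Then the model has
memory $(\phi\tau_k)$ for some $\phi$. If $\sum k\tau_k^2<\infty$, then
$\tau_k=O(1/k)$, and Corollary \ref{cor:path} gives a time-uniform
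error $O(N^{-1/2})$ for every Lipschitz function of $X_n$.

This covers all coefficients $\theta_k=O(k^{-2}(\log k)^{-a})$ with
$a>1/2$. In particular, it covers the autoregression with logistic
observations of \citet[Section 8.3]{CDR11}, for every coefficient
$|\rho|<1$ and every bound on the innovations.

\section{Conclusion}

We have characterised the memory sequences for which particle filters
are always uniformly consistent, and those for which they always have
the optimal error $\sqrt{p/N}$. For fixed $p$, the threshold for the
rate $N^{-1/2}$ is $1/3$ on the scale $V_k/\log k$.

Some questions remain. The example that attains the threshold has a
piecewise constant memory. For the particular sequence $v_k=\gamma/k$,
we know only that the rate holds for $\gamma<1/3$ and that consistency
can fail for $\gamma>1$. We have not proved a lower bound matching the
rate $N^{-(1-\gamma)/(1+\gamma)}$ of Section \ref{sec:main}. Finally,
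our time-uniform results concern a fixed sequence of observations along
which the constants are bounded. For unbounded random observations,
Proposition \ref{prop:general} still holds, but its expectation has to
be estimated in each model.

\end{document}
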